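\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[An inverse random medium problem]{An inverse random medium problem for the biharmonic and Helmholtz wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35R30, 35R60, 35P25}
\keywords{inverse random medium problem, backscattering, biharmonic operator, Gaussian random fields, semiclassical measures}

\begin{abstract}
We study inverse backscattering for the biharmonic and Helmholtz wave equations in two and three dimensions when the refractive index is generated by a microlocally isotropic Gaussian random field of order $-m$. Unlike a random potential, a random medium is not a small perturbation at high frequency. For $m>d+16$, we prove that a single realization of the backscattered far field determines almost surely the realization of the medium, and hence its strength. No smallness or convexity is assumed, and caustics and trapped rays are allowed. For near-field backscattering data, the same conclusion is obtained for rough media, including the white noise in the biharmonic case.
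\end{abstract}

\maketitle

\section{Introduction}

In the testing of elastic plates, in ultrasound imaging and in seismic exploration, one often records only the echo that returns toward the transmitter. If the material has structure on all small scales, it is natural to regard it as a sample of a random field. The specimen does not change during the experiment, so only one sample is observed, and the question is what the echo of this sample reveals.

We consider the equation
\begin{equation}\label{eq:model}
(-\Delta)^pu-k^{2p}nu=0\quad\text{in }\R^d,
\end{equation}
where $d\in\{2,3\}$ and $k>0$. It is the biharmonic wave equation for $p=2$ and the Helmholtz equation for $p=1$. The total field is $u=u^i+u^s$, where $u^s$, and for $p=2$ also $\Delta u^s$, satisfy the Sommerfeld radiation condition. The refractive index is
\[
n=N(\rho).
\]
Here $\rho$ is a compactly supported Gaussian random field whose covariance operator has the principal symbol $\mu(x)|\xi|^{-m}$, and $\mu$ is called its strength. The known function $N$ is smooth and positive on an open interval containing $0$, with $N(0)=1$ and $N'>0$. The main examples are $n=e^\rho$, and $n=1+\rho$ on the event $\min\rho>-1$. For the plane wave $u^i=e^{\ii k\theta\cdot x}$, the far-field pattern in the direction $-\theta$ is a known nonzero multiple of
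\begin{equation}\label{eq:A}
A_n(k,\theta):=\int_{\R^d}(n(x)-1)\,u(x;k,\theta)\,e^{\ii k\theta\cdot x}dx.
\end{equation}

The recovery of $\mu$ from one realization was initiated by Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, for a random potential and near-field data. Caro, Helin and Lassas \cite{CHL} treated far-field backscattering, and elastic, biharmonic and polyharmonic waves were studied in \cite{LLW,LWpot,LLWY}. Li and Wang \cite{LW} solved the random source problem for the biharmonic equation and posed the random potential and random medium problems. They settled the former in \cite{LWpot}. The medium problem is also listed as open for the Helmholtz equation in \cite{LW1d}, and we know of no earlier solution for either equation. In recent work on random sources with a variable wave speed, the speed is known and nontrapping \cite{QXZ}. For deterministic acoustic backscattering, Stefanov and Uhlmann \cite{SU} proved uniqueness for speeds close to a constant. We refer to \cite{RU} for deterministic potentials.

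The results on random potentials rest on the fact that the first term of the Born series dominates as $k\to\infty$. For \eqref{eq:model} the Lippmann--Schwinger operator has norm of order $k$ instead. Waves follow the geodesics of an unknown random metric, which may focus or be trapped, so an echo cannot be assigned to a point until the realization itself has been found. Our main result shows that the realization is determined.

\begin{theorem}\label{tm:main}
Let $d\in\{2,3\}$, $p\in\{1,2\}$ and $m>d+16$. There is a deterministic set $\mathcal T_m$ of functions on $\R^d$ with the following properties.
\begin{itemize}
\item[(i)] Every random field satisfying Assumption \ref{as:rho}, whatever its strength, belongs to $\mathcal T_m$ almost surely. Its strength is then given by \eqref{eq:typ} in terms of the realization.
\item[(ii)] Let $n_j=N(\rho_j)$ with $\rho_1,\rho_2\in\mathcal T_m$. If $A_{n_1}(k,\theta)=A_{n_2}(k,\theta)$ for $k$ in a nonempty open interval and $\theta$ in a nonempty open set $\Theta\subset\mathbb S^{d-1}$, then $\rho_1=\rho_2$.
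\end{itemize}
Thus one realization of the backscattered far field determines almost surely both $n$ and $\mu$.
\end{theorem}

The proof uses the roughness of the medium twice. At the scale of the wavelength, it produces an echo whose energy density is a function of the reflection point divided by the geometric spreading of the incident wave. This limiting density depends on the realization and inherits its roughness. It is, however, more regular when the incident direction varies and the reflection point stays fixed. It therefore shows which echoes come from the same point, and this determines the metric. Multiple ray paths are avoided by working at the first point where a wave front meets $\supp(n_1-n_2)$.

Several tools are adapted from earlier work: the linearization about a variable background \cite{B85}, paralinearization \cite{Bony}, exponentially weighted resolvent estimates \cite{CT}, and wave packet transforms for nonsmooth coefficients \cite{T00}.

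Our second result uses the near-field data of \cite{LPS,LWpot} and covers media that exist only as distributions. Its proof is much simpler. It extends the low-frequency argument introduced by Lavrent'ev \cite{L64} for the wave equation.

\begin{theorem}\label{tm:near}
Let $d\in\{2,3\}$, $p\in\{1,2\}$, and let $n-1\in W^{-p,3}(\R^d)$ be supported in a ball $B_R$. Let $u^s(x;k)$ be the scattered field at $x$ due to a point source at $x$. The values of $u^s(x;k)$, for $x$ in a nonempty open subset of $\R^d\setminus\overline{B_R}$ and $k$ in a nonempty open interval, determine $n$. In particular, if $n=1+\rho$ and $\rho$ satisfies Assumption \ref{as:rho} with $m>d-2p$, then they determine $\rho$ and $\mu$ almost surely.
\end{theorem}

Section \ref{sec:pre} collects facts on random fields, fundamental solutions and rays. Section \ref{sec:direct} treats the direct problem. Theorems \ref{tm:main} and \ref{tm:near} are proved in Sections \ref{sec:far} and \ref{sec:near}, and Section \ref{sec:con} discusses what remains open.

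\section{Preliminaries}\label{sec:pre}

Throughout, $s:=(m-d)/2$, and $h$ tends to zero through the values $2^{-j}$, $j\in\mathbb N$. We write $D=-\ii\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $a(x,hD)$ is the left quantization of $a$. We refer to \cite[Chapters 4 and 5]{Z} for the semiclassical calculus and semiclassical measures.

\subsection{Microlocally isotropic Gaussian random fields}

\begin{assumption}\label{as:rho}
The real Gaussian random field $\rho$ has a smooth mean and is microlocally isotropic of order $-m$. That is, its covariance operator $\mathcal Q$ is a classical pseudo-differential operator with principal symbol $\mu(x)|\xi|^{-m}$, where $0\le\mu\in C_0^\infty(\R^d)$. Moreover, $\supp\rho\subset\supp\mu$ almost surely.
\end{assumption}

The standard example is $\rho=\sqrt\mu\,(1-\Delta)^{-m/4}\dot W$, where $\sqrt\mu\in C_0^\infty$ and $\dot W$ is the white noise. We use only the following properties of a realization.

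\begin{definition}
A real distribution $\rho$ belongs to $\mathcal T_m$ if there is $0\le\mu\in C_0^\infty(\R^d)$ such that $\supp\rho\subset\supp\mu$, $\rho\in W^{\sigma,r}$ for all $\sigma<s$ and $1<r<\infty$, and
\begin{equation}\label{eq:typ}
\lim_{h\to0}h^{-2s}\langle\phi\,\beta_1(hD)\rho,\beta_2(hD)\rho\rangle=\frac1{(2\pi)^d}\iint\phi(x)\beta_1(\eta)\overline{\beta_2(\eta)}\,\mu(x)|\eta|^{-m}dxd\eta
\end{equation}
for all continuous compactly supported $\phi$ and all $\beta_1,\beta_2\in C_0^\infty(\R^d\setminus0)$.
\end{definition}

Formula \eqref{eq:typ} determines $\mu$ from $\rho$. It also gives $\|\beta(hD)\rho\|\lesssim h^s$ for $\beta\in C_0^\infty(\R^d\setminus0)$, since $\beta(hD)\rho=O(h^\infty)$ in $L^2$ outside a large ball. By Sobolev embedding, $\rho$ lies in the H\"older space $C^\sigma$ for $0<\sigma<s$.

\begin{lemma}\label{lm:as}
If $\rho$ satisfies Assumption \ref{as:rho}, with any $m\in\R$, then $\rho\in\mathcal T_m$ almost surely, with the same $\mu$.
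\end{lemma}

\begin{proof}
We may subtract the mean. Put $f_i=h^{-s}\beta_i(hD)\rho$. Then $\mathbb E[f_1(x)\overline{f_2(y)}]$ is the kernel of $h^{-2s}\beta_1(hD)\mathcal Q\overline{\beta_2}(hD)=h^da_h(x,hD)$, where $a_h=\beta_1\overline{\beta_2}\mu|\eta|^{-m}+O(h)$ in the Schwartz class. Hence the expectation of $\langle\phi f_1,f_2\rangle$ tends to the right-hand side of \eqref{eq:typ}, and
\[
|\mathbb E[f_i(x)\overline{f_j(y)}]|+|\mathbb E[f_i(x)f_j(y)]|\le C_M\langle x\rangle^{-M}\langle(x-y)/h\rangle^{-M}\quad\text{for all }M.
\]
The second term is covered because $\overline{f_j}$ has the same form as $f_j$.

Gaussian moment bounds give $\mathbb E\|f_1\|_{L^r}^r\lesssim1$, and the Sobolev regularity follows by a Littlewood--Paley decomposition. By Isserlis' formula, the variance of $\langle\phi f_1,f_2\rangle$ is $O(h^d)$. The Borel--Cantelli lemma gives \eqref{eq:typ} almost surely for a countable dense family of $(\phi,\beta_1,\beta_2)$. On this event $\|\beta(hD)\rho\|\lesssim h^s\sup|\beta|$ for all $\beta$ supported in a fixed annulus, so \eqref{eq:typ} extends to all triples.
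\end{proof}

This proves Theorem \ref{tm:main}(i). The rest of the argument is deterministic. In particular, the test functions below may depend on $\rho$.

\begin{lemma}\label{lm:typ}
Let $\rho\in\mathcal T_m$ and $\beta\in C_0^\infty(\R^d\setminus0)$.
\begin{itemize}
\item[(i)] For $a\in C_0^4(\R^d\times(\R^d\setminus0))$,
\[
h^{-2s}\langle a(x,hD)\rho,\beta(hD)\rho\rangle\to(2\pi)^{-d}\iint a\,\overline\beta\,\mu\,|\eta|^{-m}dxd\eta.
\]
\item[(ii)] If $s>1$, then $\beta(hD)N(\rho)=N'(\rho)\beta(hD)\rho+o(h^s)$ uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $a=\beta_1(\eta)\int\tilde a(x,w)e^{\ii w\cdot\eta}dw$, where $\beta_1=1$ on $\supp a$ and $|\tilde a|\lesssim\langle w\rangle^{-4}$. Apply \eqref{eq:typ} for each $w$ and use dominated convergence.

(ii) Take a noninteger $\sigma\in(\max\{1,s-1\},s)$. Write $\rho(x+y)=\Pi(y)+E(y)$, where $\Pi$ is the Taylor polynomial at $x$ and $E=O(|y|^\sigma)$. For small $y$,
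\[
N(\Pi+E)=N(\Pi)+N'(\rho(x))E+O(|y|^{\sigma+1}),
\]
and $N(\Pi)$ is smooth in $y$. Thus $N(\rho(x+y))-N'(\rho(x))\rho(x+y)$ differs from a polynomial in $y$ of degree less than $\sigma+1$ by $O(|y|^{\sigma+1})$. By boundedness this holds for all $y$. All moments of the kernel of $\beta(hD)$ vanish, so the error in (ii) is $O(h^{\sigma+1})$.
\end{proof}

\subsection{The fundamental solution}

Let $r=|x|$. Put $G_k=\frac\ii4H_0^{(1)}(kr)$ if $d=2$ and $G_k=e^{\ii kr}/(4\pi r)$ if $d=3$. The outgoing fundamental solution of $(-\Delta)^p-k^{2p}$ is
\[
\Phi_k=G_k\quad(p=1),\qquad\Phi_k=\frac{G_k-G_{\ii k}}{2k^2}\quad(p=2).
\]
It is holomorphic for $-\pi/4<\arg k<\pi/2$. It decays exponentially in $x$ when $k$ lies in the sector $\Sigma:=\{0<\arg k<\pi/2\}$. For $d=2$ and $k\downarrow0$, the series of $H_0^{(1)}$ gives
\begin{equation}\label{eq:low}
\Phi_k=\begin{cases}-\frac1{2\pi}(\ln(kr)+C_1)+O(k^2|\ln k|),&p=1,\\[2pt]
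\frac{\ii}{8k^2}+\frac{r^2}{8\pi}(\ln(kr)+C_2)+O(k^2|\ln k|),&p=2,\end{cases}
\end{equation}
with constants $C_1,C_2$, locally uniformly in $x\ne0$ together with all derivatives.

Set $\mathcal H_kf=\Phi_k*f$. Let $\chi\in C_0^\infty$ equal one near $0$. In both dimensions, $\chi\Phi_k$ and $(-\Delta)^p(\chi\Phi_k)$ are measures of mass $O(k^{2-2p}|\ln k|)$ as $k\downarrow0$. Taking Fourier transforms, we find for $f$ supported in $B_R$ that
\begin{equation}\label{eq:Hk}
k^{2p}\|\mathcal H_kf\|_{H^p(B_R)}\lesssim k^2|\ln k|\,\|f\|_{H^{-p}}\quad\text{as }k\downarrow0.
\end{equation}
Likewise, $\mathcal H_k$ is a holomorphic family of bounded operators between these spaces.

\subsection{Rays}

Let $n\in C^8$ be positive with $\supp(n-1)\subset B_R$. Put
\[
c=n^{-1/(2p)},\qquad g=c^{-2}dx^2,
\]
and let $\mathcal F_t$ be the Hamiltonian flow of $c(x)|\eta|$. For $\zeta\ne0$ and $\theta=\zeta/|\zeta|$ define
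\[
(X,\Xi)(Z,\zeta):=\mathcal F_t(Z-t\theta,\zeta),\qquad t>Z\cdot\theta+R.
\]
This is independent of $t$ and is a $C^7$ local diffeomorphism. The component $X=X(Z,\theta)$ does not depend on $|\zeta|$, and $X=Z$ if $Z\cdot\theta\le-R$. The curves $t\mapsto X(Z+t\theta,\theta)$ are unit speed geodesics of $g$, which we call rays. We write $\partial_t=\theta\cdot\partial_Z$. Flows of Hamiltonians homogeneous of degree one preserve $\eta\cdot dx$, so
\begin{equation}\label{eq:canon}
\Xi\cdot dX=\zeta\cdot dZ,\qquad c(X)|\Xi|=|\zeta|.
\end{equation}
In particular, $(X,\Xi)$ preserves phase space volume.

The geometric spreading is $J:=\det\partial_ZX$. Where $J\ne0$, we solve $x=X(Z,\theta)$ locally for $Z=Z(x,\theta)$ and set $S(x,\zeta)=\zeta\cdot Z(x,\theta)$ and $\tau(x,\theta)=S(x,\theta)$. By \eqref{eq:canon},
\begin{equation}\label{eq:S}
\partial_xS=\Xi,\quad\partial_\zeta S=Z,\quad\det\partial_x\partial_\zeta S=1/J,\quad c|\nabla\tau|=1,\quad\partial_tX=c^2\nabla\tau.
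\end{equation}
Hence $S\in C^8$ and $J\in C^6$.

The first arrival time is
\begin{equation}\label{eq:T}
T(x,\theta):=\inf_{\theta\cdot y\le-R}\big(\theta\cdot y+\dist_g(y,x)\big)=\min\{Z\cdot\theta:X(Z,\theta)=x\}.
\end{equation}
The two expressions agree because a shortest curve from a half-space exists and leaves it normally. The function $T(\cdot,\theta)$ is $1$-Lipschitz for $g$.

\section{The direct problem}\label{sec:direct}

Put $q=n-1$. As in \cite{LPS,LWpot}, the scattering problem is understood through the Lippmann--Schwinger equation
\begin{equation}\label{eq:LS}
u-k^{2p}\mathcal H_k(qu)=u^i\quad\text{in }H^p(B_R),\qquad u^s=k^{2p}\mathcal H_k(qu).
\end{equation}

\begin{theorem}\label{tm:direct}
Let $q\in W^{-p,3}$ be supported in $B_R$. Then \eqref{eq:LS} is uniquely solvable for $k$ outside a discrete subset of $\{-\pi/4<\arg k<\pi/2\}$, and its solution operator is meromorphic in $k$. If $n$ is continuous and positive, there are no poles in $\Sigma$. For two such media and $k\in\Sigma$,
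\begin{equation}\label{eq:diff}
A_n(k,\theta)-A_{\tilde n}(k,\theta)=\int(n-\tilde n)\,u\,\tilde u\,dx,
\end{equation}
where $u,\tilde u$ are the total fields for $u^i=e^{\ii k\theta\cdot x}$.
\end{theorem}

\begin{proof}
Since $d\le3$, we have $\|vw\|_{W^{p,3/2}(B_R)}\lesssim\|v\|_{H^p(B_R)}\|w\|_{H^p(B_R)}$. Thus multiplication by $q$ is bounded from $H^p(B_R)$ to $H^{-p}$. It is compact, by approximation of $q$ with smooth functions. By \eqref{eq:Hk}, equation \eqref{eq:LS} is uniquely solvable for small $k>0$, and the analytic Fredholm theorem applies.

Let $n$ be continuous and positive and let $k\in\Sigma$. A solution of the homogeneous equation extends to a solution of \eqref{eq:model} in $H^{2p}(\R^d)$. It vanishes because $n^{-1}(-\Delta)^p$ is self-adjoint and nonnegative on $L^2(n\,dx)$, while $k^{2p}\notin[0,\infty)$.

Finally, substitute $u^i=\tilde u-k^{2p}\mathcal H_k(\tilde q\tilde u)$ in $A_n=\int quu^i$ and $u^i=u-k^{2p}\mathcal H_k(qu)$ in $A_{\tilde n}=\int\tilde q\tilde uu^i$. Subtraction gives \eqref{eq:diff}, since $\Phi_k$ is even.
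\end{proof}

Exceptional real wavenumbers are omitted from the data. We shall use complex wavenumbers and the notation
\[
k=\frac\omega h+\ii\Lambda,\quad1\le\omega\le2,\quad1\le\Lambda\lesssim\ln\frac1h,\qquad P=(-h^2\Delta)^p-(hk)^{2p}n_h.
\]
Here the real continuous functions $n_h$ converge uniformly to a positive $n$ that equals one outside $B_R$. Self-adjointness gives
\begin{equation}\label{eq:res}
\|P^{-1}\|_{L^2\to L^2}\lesssim h^{-1}.
\end{equation}
The next estimate replaces the finite speed of propagation, which the plate equation lacks.

\begin{lemma}\label{lm:weight}
Let $\varphi$ be bounded and $1$-Lipschitz for $g$. Let $\epsilon,\lambda>0$ and $\Lambda=\lambda\ln(1/h)$. For small $h$ and all $v\in H^{2p}(\R^d)$,
\[
\sum_{|\alpha|\le2}\|e^{\Lambda\varphi}(h\partial)^\alpha v\|\lesssim h^{-1}e^{\epsilon\Lambda}\|e^{\Lambda\varphi}Pv\|.
\]
\end{lemma}

\begin{proof}
Mollify $\varphi$ and multiply it by a constant slightly less than one. At the cost of the factor $e^{\epsilon\Lambda}$, we may assume that all derivatives of $\varphi$ are bounded and that $\sup c|\nabla\varphi|<1$.

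Put $w=e^{\Lambda\varphi}v$ and $\|w\|_*=\|\langle hD\rangle^{2p}w\|$. The operator $P_\varphi=e^{\Lambda\varphi}Pe^{-\Lambda\varphi}$ satisfies
\begin{gather*}
P_\varphi w=P_0w-2p\,\ii h\Lambda P_1w+O(h^2\Lambda^2\|w\|_*),\\
P_0=|hD|^{2p}-\omega^{2p}n_h,\qquad P_1=\omega^{2p-1}n_h-\nabla\varphi\cdot hD\,|hD|^{2p-2}.
\end{gather*}
On the set $|\eta|=\omega/c$, the function $\omega^{2p-1}n-|\eta|^{2p-2}\eta\cdot\nabla\varphi$ has a positive lower bound. Hence, for a large constant $M$,
\[
\omega^{2p-1}n-|\eta|^{2p-2}\eta\cdot\nabla\varphi+M(|\eta|^{2p}-\omega^{2p}n)^2\gtrsim\langle\eta\rangle^{4p}.
\]
We apply G\aa rding's inequality with $n$ replaced by a uniformly close smooth function, and absorb the error caused by this replacement. Since $P_0$ is symmetric, we get
\begin{align*}
\|w\|_*^2&\lesssim\Re\langle P_1w,w\rangle+M\|P_0w\|^2\\
&\lesssim(h\Lambda)^{-1}\|P_\varphi w\|\|w\|+\|P_\varphi w\|^2+h\Lambda\|w\|_*^2.
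\end{align*}
Thus $\|w\|_*\lesssim h^{-1}\|P_\varphi w\|$, which proves the lemma.
\end{proof}

\section{The inverse problem with far-field data}\label{sec:far}

Let $\rho_1,\rho_2$ be as in Theorem \ref{tm:main}(ii), with supports in $B_R$. Since $s>8$, both media are of class $C^8$. By Theorem \ref{tm:direct}, $A_{n_1}=A_{n_2}$ on $\Sigma\times\Theta$. We suppose that
\[
K:=\supp(n_1-n_2)\ne\emptyset
\]
and derive a contradiction. The subscript $j$ refers to the medium $n_j$, and is dropped when only one medium is involved.

\subsection{The first contact}

For almost every direction, the wave front first meets $K$ along a single ray and away from caustics.

\begin{lemma}\label{lm:contact}
There are $\theta_0\in\Theta$ and $Z_0\in\R^d$ such that the following hold for $j=1,2$, with $t_0=Z_0\cdot\theta_0$.
\begin{itemize}
\item[(i)] The maps $X_1(\cdot,\theta_0)$ and $X_2(\cdot,\theta_0)$ agree on $\{Z\cdot\theta_0\le t_0\}$, and $Z_0$ is the only point of this half-space mapped into $K$. We denote its image by $x_0$.
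\item[(ii)] On the half-line $\{Z_0-t\theta_0:t\ge0\}$, the map $X_j(\cdot,\theta_0)$ is injective and $J_j>0$. We denote the image of this half-line by $\Gamma$.
\item[(iii)] For $\theta=\theta_0$, we have $T_j>t_0$ on $K\setminus\{x_0\}$, $T_j=\tau_j$ near $x_0$, and $T_j(y)+\dist_{g_j}(y,x_0)>t_0$ for $y\notin\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
The rays of the two media coincide until they meet $K$. Hence $t_*(\theta):=\min_KT_j(\cdot,\theta)$ is independent of $j$, and $X_1=X_2$ for $Z\cdot\theta\le t_*(\theta)$. Extend $t_*$ to $\R^d\setminus0$ homogeneously of degree one.

Given any $\theta_0$, let $Z_0$ satisfy $Z_0\cdot\theta_0=t_*(\theta_0)$ and $x_0:=X(Z_0,\theta_0)\in K$. Write $Z_0=y_0+L\theta_0$ with $y_0\cdot\theta_0=-R-1$. The quantities $y_0$ and $L$ are bounded independently of $\theta_0$. By \eqref{eq:T},
\[
t_*(\zeta)\le\zeta\cdot y_0+L|\zeta|
\]
in a neighborhood of $\theta_0$ of fixed size, with equality at $\theta_0$. Thus $t_*$ is locally semiconcave. By Alexandrov's theorem, such a function has a second order Taylor expansion almost everywhere (cf.\ \cite{CS}). By homogeneity we can choose such a point $\theta_0$ in $\Theta$.

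The last inequality gives $Z_0=\nabla t_*(\theta_0)$. Hence $Z_0$ is unique, which proves (i). We also have $t_*(\theta)\ge Z_0\cdot\theta-C|\theta-\theta_0|^2$ near $\theta_0$. For small $z\perp\theta_0$ and unit vectors $\theta$ near $\theta_0$, it follows that
\[
\dist_g(y_0+z,x_0)\ge t_*(\theta)-\theta\cdot(y_0+z)\ge L\theta_0\cdot\theta-\theta\cdot z-C|\theta-\theta_0|^2.
\]
Taking $\theta$ parallel to $\theta_0-\epsilon z$, with a small fixed $\epsilon>0$, we obtain
\begin{equation}\label{eq:quad}
\dist_g(y_0+z,x_0)\ge L+\tfrac\epsilon2|z|^2.
\end{equation}

The ray minimizes the distance from the hyperplane $y_0+\theta_0^\perp$ to $x_0$. It therefore has no self-intersections and no focal points before $x_0$. Suppose that $\partial_ZX(Z_0,\theta_0)z=0$ for some $z\ne0$. Then $z\perp\theta_0$ by \eqref{eq:canon}. The ray from $y_0+rz$ reaches $x_r=X(Z_0+rz,\theta_0)$ after length $L$, with covector $\Xi_r$. We have $\partial_rx_r=O(r)$ and $\Xi_r\cdot\partial_rx_r=0$. Hence $x_r-x_0=O(r^2)$ and $\Xi_r\cdot(x_r-x_0)=O(r^3)$. Move the endpoint of this ray to $x_0$ by a perturbation linear in arclength. By the first variation formula, the new curve has length $L+O(r^3)$. This contradicts \eqref{eq:quad} and proves (ii).

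The first assertion of (iii) follows from (i). As $x\to x_0$, the minimizers $Z$ in \eqref{eq:T} stay bounded and so tend to $Z_0$, which gives the second. Finally, $T(y)+\dist_g(y,x_0)\ge T(x_0)=t_0$. If equality holds, a minimizing ray to $y$ followed by a shortest geodesic to $x_0$ realizes $T(x_0)$. This curve has no corner, and it equals $\Gamma$ by (i).
\end{proof}

By (ii), $S_j$ and $\tau_j$ are defined near any compact part of $\Gamma$ for $\theta$ near $\theta_0$. Let $B$ be a ball centered at $x_0$ and let $\mathcal C$ be a conic neighborhood of $\theta_0$. By \eqref{eq:S}, we can take them so small that $\zeta\mapsto\partial_xS_j(x,\zeta)$ is injective on $\mathcal C$ and
\begin{equation}\label{eq:nondeg}
|\partial_\zeta S_j(x,\zeta)-\partial_\zeta S_j(y,\zeta)|\gtrsim|x-y|,\qquad x,y\in B,\quad\zeta\in\mathcal C.
\end{equation}
The radius of $B$ is reduced once more in Lemma \ref{lm:wkb}.

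\subsection{The first echo}

We remove the finest scales of the media near $x_0$. Fix $s'\in(s-\frac1{12},s)$ and $\delta\in(s'/s,1)$, so that $\delta>1/2$. Let $n_j^\flat$ be the convolution of $n_j$ with a real $C_0^\infty$ kernel of width $h^\delta$, whose integral is one and whose moments of orders $1,\dots,\lceil s\rceil$ vanish. Take a real $\chi\in C_0^\infty(B)$ with $\chi=1$ near $x_0$, and set
\[
n_j^\sharp=n_j-n_j^\flat,\qquad n_j^\circ=n_j-\chi n_j^\sharp.
\]
Then
\begin{equation}\label{eq:split}
|n_j^\sharp|\lesssim h^{s'},\qquad\|n_j^\flat\|_{C^8}\lesssim1,\qquad|\partial^\alpha n_j^\flat|\le C_\alpha h^{-\delta|\alpha|}.
\end{equation}
Let $u_j^\circ$ be the total field for $n_j^\circ$. The equality of the data reads
\begin{equation}\label{eq:three}
(A_{n_1}-A_{n_1^\circ})-(A_{n_2}-A_{n_2^\circ})=-(A_{n_1^\circ}-A_{n_2^\circ}).
\end{equation}

Arrival times are measured by decay in $\Lambda=\Im k$. In the following definition, $\Lambda=\lambda\ln(1/h)$, and the inequalities are required for all sufficiently large $\lambda$, all $h\le h_0(\lambda)$ and all $\omega\in[1,2]$.

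\begin{definition}
A function $v$ of $x$, depending on $h,k,\theta$, \emph{arrives after} $\varphi$ if for every $\epsilon>0$ there is a neighborhood of $\theta_0$ in which $\|e^{\Lambda\varphi}v\|\le e^{\epsilon\Lambda}$.

A scalar $E(k,\theta;h)$ is \emph{late} if $|E|\le e^{-\Lambda(2t_0+\gamma)}$ in a neighborhood of $\theta_0$ for some $\gamma>0$. We also require that $E$ be holomorphic in $k\in\Sigma$ and bounded by a power of $1/h$ on each rectangle $1\le h\Re k\le2$, $1\le\Im k\le\lambda\ln(1/h)$.
\end{definition}

Fixed powers of $h$ do not affect these notions, since $h^{-1}=e^{\Lambda/\lambda}$. The last requirement will always follow from \eqref{eq:res}. If $Pv$ arrives after a bounded $1$-Lipschitz function $\varphi$, then so do $v$ and its derivatives up to order two, by Lemma \ref{lm:weight}.

\begin{lemma}\label{lm:late}
If $E$ is late and $\psi_1\in C_0^\infty(1,2)$, then uniformly for $(t,\theta)$ near $(t_0,\theta_0)$,
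\[
\int\psi_1(\omega)e^{-2\ii\omega t/h}E(\omega/h+\ii,\theta)\,d\omega=O(h^\infty).
\]
\end{lemma}

\begin{proof}
Extend $\psi_1$ almost analytically, and use Stokes' formula to move the contour to $\Im k=\lambda\ln(1/h)$. The area integral is $O(h^\infty)$ because $\Im\omega=O(h\ln(1/h))$. For $|t-t_0|\le\gamma/4$, the new line integral is $O(h^{\lambda\gamma/2})$, and $\lambda$ can be taken arbitrarily large.
\end{proof}

To localize the incident wave, take $\chi_0\in C_0^\infty$ equal to one on a large ball. For $n_h=n$ or $n^\circ$, the function $\chi_0u^i+u^s$ equals the total field on $B_R$ and satisfies
\[
P(\chi_0u^i+u^s)=[P,\chi_0]u^i.
\]
Let $T^*=\max\{-R',\min\{T(\cdot,\theta_0),t_0+1\}\}$, where $\supp\chi_0\subset B_{R'}$. Consider $y\in\supp\nabla\chi_0$. If the half-line $\{y-t\theta_0:t\ge0\}$ misses $B_R$, then $\theta_0\cdot y\ge T(y,\theta_0)$. Otherwise $\theta_0\cdot y\ge t_0+1$, provided that the ball is large enough. Thus $[P,\chi_0]u^i$ arrives after $T^*$. Consequently, together with two derivatives,
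\begin{equation}\label{eq:arrive}
u_j\text{ and }u_j^\circ\text{ arrive after }T_j^*\text{ on }B_R.
\end{equation}

\begin{lemma}\label{lm:wkb}
Let $n=n_1$ or $n_2$. If $B$ is small enough, there are a $C^4$ function $\tilde a(x,\theta)$ and a late term $E$ such that, for $k=\omega/h+\ii$ and $\theta$ near $\theta_0$,
\[
A_n-A_{n^\circ}=\int\chi n^\sharp e^{2\ii k\tau}\Big(\frac1{nJ}+\frac{\tilde a}k\Big)dx+E+O(h^{s'+2}).
\]
\end{lemma}

\begin{proof}
Near $\Gamma\cap\supp\chi_0$, the eikonal equation gives
\[
\big((-\Delta)^p-k^{2p}n\big)(e^{\ii k\tau}a)=e^{\ii k\tau}\sum_{l=1}^{2p}k^{2p-l}L_la.
\]
Here $L_l$ has order $l$, and its coefficients involve at most $l+1$ derivatives of $\tau$. Moreover, $\ii L_1=V\cdot\nabla+\frac12\nabla\cdot V$ with $V=2p\,nc^2\nabla\tau$. By \eqref{eq:S}, the flow of $c^2\nabla\tau$ preserves $dZ=J^{-1}dx$. Hence $a_0=(nJ)^{-1/2}\in C^6$ solves $L_1a_0=0$. Integration along rays gives $a_1\in C^4$ with $L_1a_1=-L_2a_0$ and $a_1=0$ for $\tau<-R$. The function
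\[
w=e^{\ii k\tau}(a_0+a_1/k)
\]
equals $u^i$ for $\tau<-R$ and satisfies $|Pw|\lesssim h^3e^{-\Lambda\tau}$. By \eqref{eq:split}, this bound holds for both $n_h=n$ and $n_h=n^\circ$.

For either choice we have $\chi_0u^i+u^s=\chi_0\chi_1w+v'+v''$, where $\chi_1$ is a cutoff equal to one near $\Gamma\cap\supp\chi_0$ and supported where $w$ is defined, and
\[
Pv'=-\chi_0\chi_1Pw,\qquad Pv''=f'':=[P,\chi_0]u^i-[P,\chi_0\chi_1]w.
\]
By \eqref{eq:res}, $\|v'\|\lesssim h^2$ when $\Lambda=1$. Since $\tau\ge T$, the functions $\chi_0\chi_1w$, $v'$ and $f''$ arrive after $T^*$.

The ray $\Gamma$ meets $\supp\nabla\chi_0$ only in its initial straight part, where $w=u^i$. Thus $f''$ is supported in a fixed compact set disjoint from $\Gamma$. By Lemma \ref{lm:contact}(iii), there is $\gamma\in(0,1)$, independent of $B$, such that $T^*\ge t_0+\gamma-\dist_g(\cdot,x_0)$ on this set. Therefore $f''$, and hence $v''$, arrive after $\max\{-R',t_0+\gamma-\dist_g(\cdot,x_0)\}$.

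Let $B\subset B_R$ lie within $g$-distance $\gamma/4$ of $x_0$ and inside $\{\chi_1=1\}$. On $B$, the function $v''$ arrives after $t_0+3\gamma/4$, while $w$ and $v'$ arrive after $t_0-\gamma/4$. Insert the two decompositions into
\[
A_n-A_{n^\circ}=\int\chi n^\sharp uu^\circ dx.
\]
The terms containing a factor $v''$ are late. For $\Lambda=1$, the remaining terms sum to $\int\chi n^\sharp w^2dx+O(h^{s'+2})$. This proves the lemma with $\tilde a=2a_0a_1$.
\end{proof}

The two smoothed media differ by a quantity of order one. Nevertheless, their difference produces no echo near the time of first contact.

\begin{lemma}\label{lm:smooth}
The difference $A_{n_1^\circ}-A_{n_2^\circ}$ is late.
\end{lemma}

\begin{proof}
The difference equals $\int q^\circ u_1^\circ u_2^\circ dx$, where $q^\circ=n_1^\circ-n_2^\circ$ is supported within distance $O(h^\delta)$ of $K$. Let $\chi_2\in C_0^\infty$ equal one near $x_0$. By \eqref{eq:arrive} and Lemma \ref{lm:contact}(iii), $\int(1-\chi_2^2)q^\circ u_1^\circ u_2^\circ dx$ is late. It remains to treat
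\begin{equation}\label{eq:f12}
\int f_1f_2\,dx,\qquad f_1=\chi_2q^\circ u_1^\circ,\quad f_2=\chi_2u_2^\circ,
\end{equation}
where $\supp\chi_2$ may be as small as we wish. We show that both factors oscillate in the forward direction.

\emph{Step 1: wave packets.} Let $v=u_j^\circ$. We work in a neighborhood of $x_0$ where $n^\circ=n^\flat$ and $T^*=\tau(\cdot,\theta_0)$. Define
\[
F_\phi(y,\eta)=\int v(y+\sqrt hz)\,\phi(z)\,e^{-\ii\eta\cdot z/\sqrt h}dz.
\]
Fix a real $\phi_0\in C_0^\infty$ supported in the unit ball with $\|\phi_0\|=1$, and put $F=F_{\phi_0}$. Call a family $\phi$ \emph{admissible} if it is supported in the unit ball, is bounded in $C^4$, and satisfies $|\partial^\alpha\phi|\le C_\alpha h^{-1-(\delta-1/2)|\alpha|}$ for all $\alpha$. Fix $0<\kappa<1-\delta$. For admissible $\phi$ we claim that
\begin{equation}\label{eq:packet}
|F_\phi(y,\eta)|\lesssim\sup_{|y'-y|,\,|\eta'-\eta|\le h^\kappa}|F(y',\eta')|+O(h^\infty).
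\end{equation}
To see this, write $\phi(z)\phi_0(z-y')=\int M(y',\eta')e^{-\ii\eta'\cdot z}d\eta'$. Multiplying by $\phi_0(z-y')$ and integrating in $y'$, we find
\[
|F_\phi(y,\eta)|\le\iint|M(y',\eta')|\,|F(y+\sqrt hy',\eta+\sqrt h\eta')|\,dy'd\eta'.
\]
Here $M=0$ for $|y'|>2$, $|M|\lesssim\langle\eta'\rangle^{-4}$, and $|M|\le C_lh^{-1}(h^{\delta-1/2}|\eta'|)^{-l}$ for every $l$. Since $F$ is bounded by a power of $1/h$, the region $|\eta'|>h^{\kappa-1/2}$ contributes $O(h^\infty)$. This proves \eqref{eq:packet}.

\emph{Step 2: two inequalities.} The equation $Pv=0$ gives $F_\phi(y,\eta)=0$ for
\[
\phi=\big(|\eta-\sqrt hD_z|^{2p}-(hk)^{2p}n^\flat(y+\sqrt hz)\big)\phi_0.
\]
Put $e=|\eta|^{2p}-\omega^{2p}n^\flat(y)$ and $b=2p\,\omega^{2p-1}n^\flat(y)$. By Taylor's formula and \eqref{eq:split},
\begin{align*}
\phi&=e\phi_0+\sqrt h\langle\eta\rangle^{2p}\phi_1\\
&=(e-\ii h\Lambda b)\phi_0+\sqrt h\,(\partial_ye\cdot z\phi_0+\ii\partial_\eta e\cdot\nabla\phi_0)+h\phi_2.
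\end{align*}
Here $\phi_1$ is admissible uniformly in $\eta$, and $\phi_2$ is admissible for bounded $\eta$. Direct differentiation gives
\[
\sqrt hF_{z\phi_0}=\ii h\partial_\eta F,\qquad\ii\sqrt hF_{\nabla\phi_0}=-\ii h\partial_yF-\eta F.
\]
With $H_e=\partial_\eta e\cdot\partial_y-\partial_ye\cdot\partial_\eta$, the second expansion therefore yields
\[
\ii hH_eF=(e-\eta\cdot\partial_\eta e-\ii h\Lambda b)F+hF_{\phi_2}.
\]
Since $e$ is real, we conclude that where $F\ne0$,
\begin{equation}\label{eq:two}
|e||F|\le\sqrt h\langle\eta\rangle^{2p}|F_{\phi_1}|,\qquad H_e|F|\le-\Lambda b|F|+|F_{\phi_2}|.
\end{equation}

\emph{Step 3: a maximum principle.} Let $\eta_0=\nabla\tau(x_0,\theta_0)$, which is the same for both media. Let $\beta_2$ be a smooth function of $\eta\cdot\eta_0/|\eta_0|^2$ that equals one when this ratio is at most $1/4$ and vanishes when it is at least $1/2$. Let $B'$ be a small ball centered at $x_0$, and let $\beta_1\in C_0^\infty(B')$ equal one near $x_0$. On $\{e=0\}$,
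\[
\frac{H_e\tau}{b}=\frac{\eta\cdot\nabla\tau}{\omega|\nabla\tau|^2}+o(1)\quad\text{as }h\to0.
\]
If $B'$ and then $\gamma>0$ are small enough, the weight
\[
\varphi(y,\eta)=\tau(y,\theta_0)+\gamma\beta_1(y)\beta_2(\eta)
\]
thus satisfies $H_e\varphi\le\frac34b$ at the points of $\supp(\beta_1\beta_2)$ where $|e|$ is small.

We claim that for each $\epsilon>0$, for $\theta$ near $\theta_0$, large $\lambda$ and small $h$,
\begin{equation}\label{eq:max}
e^{\Lambda\varphi}|F|\le e^{\epsilon\Lambda}\quad\text{on }\overline{B'}\times\R^d.
\end{equation}
Outside $\supp(\beta_1\beta_2)$ this follows from \eqref{eq:arrive}. The left-hand side tends to zero as $|\eta|\to\infty$. If \eqref{eq:max} fails, it therefore has an interior maximum in $\supp(\beta_1\beta_2)$. At this point $|F|$ is bounded below by a power of $h$. Since $\Lambda h^\kappa\to0$, estimate \eqref{eq:packet} gives $|F_\phi|\lesssim|F|$ there for admissible $\phi$. The first inequality in \eqref{eq:two} shows that $\eta$ is bounded and $e=O(\sqrt h)$. The second then gives
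\[
0=\Lambda(H_e\varphi)|F|+H_e|F|\le(C-\Lambda b/4)|F|<0,
\]
a contradiction. This proves \eqref{eq:max}.

\emph{Step 4: conclusion.} We may use the same $\beta_1$ and $\gamma$ for both media. Choose $\chi_2$ so that $\beta_1=1$ and $\tau_j(\cdot,\theta_0)\ge t_0-\gamma/4$ near its support. We have
\[
\hat f_1(\eta/h)=\int e^{-\ii\eta\cdot y/h}F_\phi(y,\eta)\,dy,\qquad\phi(z)=(\chi_2q^\circ)(y+\sqrt hz)\,\phi_0(z)^2.
\]
This $\phi$ is admissible, and a similar formula holds for $f_2$. By \eqref{eq:packet}, \eqref{eq:max} and \eqref{eq:arrive},
\[
\sup_{\xi\cdot\eta_0\le0}|\hat f_j(\xi)|\lesssim e^{-\Lambda(t_0+3\gamma/4-\epsilon)},\qquad\|\hat f_j\|_{L^1}\lesssim\|f_j\|_{H^2}\lesssim e^{-\Lambda(t_0-\gamma/4-\epsilon)}.
\]
The integral \eqref{eq:f12} equals $(2\pi)^{-d}\int\hat f_1(\xi)\hat f_2(-\xi)d\xi$. For each $\xi$, the first bound applies to one of the two factors. Hence the integral is $O(e^{-\Lambda(2t_0+\gamma/2-2\epsilon)})$, and it is late.
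\end{proof}

\subsection{The energy of the echo}

Near $(Z_0,\theta_0)$ define
\begin{equation}\label{eq:I}
I_j(Z,\theta):=\frac{\nu_j(X_j(Z,\theta))}{J_j(Z,\theta)},\qquad\nu_j:=\mu_j\,c_j^m\Big(\frac{N'(\rho_j)}{N(\rho_j)}\Big)^2.
\end{equation}

\begin{lemma}\label{lm:energy}
We have $I_1=I_2$ near $(Z_0,\theta_0)$.
\end{lemma}

\begin{proof}
For either medium and $b\in C_0^4(B\times\mathcal C)$, set
\[
\mathcal G_bf(\zeta)=(2\pi h)^{-d/2}\int e^{\ii S(x,\zeta)/h}b(x,\zeta)f(x)\,dx.
\]
Then $\mathcal G_{b'}^*\mathcal G_bf(x)=\int M_h(x,w)f(x+hw)dw$, where
\[
M_h(x,w)=(2\pi)^{-d}\int e^{\ii(S(x+hw,\zeta)-S(x,\zeta))/h}\,b(x+hw,\zeta)\overline{b'(x,\zeta)}\,d\zeta.
\]
Let $M_0$ be the pointwise limit of $M_h$. By \eqref{eq:nondeg}, four integrations by parts give $|M_h|+|M_0|\lesssim\langle w\rangle^{-4}$. Taylor's formula gives $|M_h-M_0|\lesssim h\langle w\rangle^2$. We split at $|w|=h^{-1/6}$ and apply Schur's test. Changing variables to $\eta=-\partial_xS$ in $M_0$, we obtain, in the operator norm on $L^2$,
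\begin{equation}\label{eq:GG}
\|\mathcal G_b\|\lesssim\|b\|_{C^4},\qquad\mathcal G_{b'}^*\mathcal G_b=a(x,hD)+O(h^{1/6}),\qquad a(x,-\partial_xS)=Jb\overline{b'}.
\end{equation}

Now let $k=\omega/h+\ii$ and $\zeta=2\omega\theta$, so that $e^{2\ii k\tau}=e^{\ii S/h}e^{-2\tau}$. Take a smooth cutoff $\psi(\zeta)=\psi_1(\omega)\psi_2(\theta)$ with $\psi(3\theta_0)\ne0$, where $\psi_1\in C_0^\infty(1,2)$ and $\psi_2$ is supported sufficiently close to $\theta_0$. Let $\beta\in C_0^\infty(\R^d\setminus0)$ equal one on $-\partial_xS_j(B\times\supp\psi)$ for $j=1,2$.

For amplitudes supported in $B\times\supp\psi$, \eqref{eq:GG} implies $\|\mathcal G_b(1-\beta(hD))\|\lesssim h^{1/12}$. Also, $\beta(hD)n^\flat=O(h^\infty)$ by \eqref{eq:split}. Since $s'+\frac1{12}>s$, Lemma \ref{lm:typ}(ii) gives
\[
\mathcal G_bn^\sharp=\mathcal G_b\big(N'(\rho)\beta(hD)\rho\big)+o(h^s)\quad\text{in }L^2.
\]
Multiply \eqref{eq:three} by $h^{-s}(2\pi h)^{-d/2}\psi$, and apply Lemmas \ref{lm:wkb} and \ref{lm:smooth}. The term with $\tilde a/k$ contributes $O(h^{1+s'-s})$ in $L^2$, and the remainder contributes $O(h^{2+s'-s-d/2})$. Both tend to zero. Hence
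\begin{equation}\label{eq:U}
U_1-U_2=h^{-s-d/2}\psi E+o(1)\quad\text{in }L^2(d\zeta),
\end{equation}
where $E$ is late and
\[
U_j=h^{-s}\mathcal G_{b_j}\beta(hD)\rho_j,\qquad b_j=\psi\chi e^{-2\tau_j}\frac{N'(\rho_j)}{n_jJ_j}.
\]

The families $U_j$ are bounded in $L^2$. We compute their semiclassical measures, writing $Z$ for the variable dual to $\zeta$. For fixed $w\in\R^d$, translation of $U_j$ by $hw$ replaces $b_j$ with $e^{\ii w\cdot\partial_\zeta S_j}b_j+O(h)$ in $C^4$. For $\phi\in C_0^\infty$, it follows from \eqref{eq:GG}, Lemma \ref{lm:typ}(i) and \eqref{eq:canon} that
\[
\int\phi(\zeta)U_j(\zeta+hw)\overline{U_j(\zeta)}\,d\zeta\to\frac1{(2\pi)^d}\iint\phi(\zeta)e^{\ii w\cdot Z}J_j|b_j|^2\mu_jc_j^m|\zeta|^{-m}dZd\zeta,
\]
where functions of $x$ are evaluated at $X_j(Z,\theta)$. Integrating in $w$ against Schwartz functions, we see that the semiclassical measure of $U_j$ is
\begin{equation}\label{eq:meas}
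(2\pi)^{-d}|\psi(\zeta)|^2|\zeta|^{-m}e^{-4Z\cdot\theta}\chi(X_j)^2I_j(Z,\theta)\,dZd\zeta.
\end{equation}

In polar coordinates, the variable dual to $|\zeta|=2\omega$ is $t=Z\cdot\theta$. By \eqref{eq:U} and Lemma \ref{lm:late}, every semiclassical measure of $U_1-U_2$ vanishes for $Z\cdot\theta$ near $t_0$. By the Cauchy--Schwarz inequality, the two measures \eqref{eq:meas} agree there. Their densities are continuous and $\chi=1$ near $x_0$, so the lemma follows.
\end{proof}

\subsection{Recovery of the medium}

We now use the roughness of $I_j$ itself. Let
\[
\mathsf g_j(Z):=c_j(X_j)^{-2}(\partial_ZX_j)^\top\partial_ZX_j\big|_{\theta=\theta_0}
\]
be the matrix of $g_j$ in the coordinates $Z$. It is of class $C^6$.

\begin{lemma}\label{lm:iso}
If $Z$ is near $Z_0$ and $I_1(Z,\theta_0)>0$, then $\mathsf g_1(Z)=\mathsf g_2(Z)$.
\end{lemma}

\begin{proof}
We work in a small neighborhood of $(Z,\theta_0)$ on which $I:=I_1=I_2$ has a positive lower bound. Let $\ell$ be the largest integer strictly less than $s$. Choose $\alpha\in(0,1)$ such that
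\[
\sigma:=\ell+\alpha<s<\ell+2\alpha.
\]

\emph{Step 1: the roughest part of $I$.} Consider either medium. Write $g=e^{2f}dx^2$, where $f=\frac1{2p}\ln N(\rho)$, and let $v=\partial_tX$. The Riemannian volume density in the coordinates $Z$ is $c^{-d}J$. The Riccati equation for the Hessian $\nabla_g^2\tau$ along rays (cf.\ \cite{P}) gives
\[
\partial_t^2\ln(c^{-d}J)=\partial_t\Delta_g\tau=-|\nabla_g^2\tau|_g^2-{\rm Ric}(v,v).
\]
For a conformally Euclidean metric,
\[
-{\rm Ric}(v,v)=(d-2)\nabla^2f(v,v)+|v|^2\Delta f+\text{terms quadratic in }\nabla f.
\]

All H\"older bounds in $t$ below are uniform over the rays considered. Since $\rho\in C^\sigma$, the geodesic equation shows that $X$ is $C^{\sigma+1}$ in $t$. The curvature is $C^{\sigma-2}$, so the Riccati equation shows that the bounded tensor $\nabla_g^2\tau$ is $C^{\sigma-1}$ in $t$. By \eqref{eq:I}, $\ln I+\ln(c^{-d}J)$ is the sum of $\ln\mu(X)$ and a smooth function of $\rho(X)$. Therefore
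\[
-\partial_t^2\ln I=a\nabla^2\rho(X)(v,v)+b\,\Delta\rho(X)+R_0,
\]
where $R_0$ is $C^{\sigma-1}$ in $t$, the coefficients $a,b$ are smooth functions of $\rho(X)$, and $b=c^2N'/(2pN)>0$.

Put $\varpi=(v,a,b)$ and
\[
Q_\varpi(\eta)=(v\cdot\eta)^{\ell-2}\big(a(v\cdot\eta)^2+b\,\eta\cdot\eta\big).
\]
This polynomial is not identically zero, because $d\ge2$ and $b>0$. Differentiating $\ell-2$ more times, we get
\[
Y:=-\partial_t^\ell\ln I=\big(Q_\varpi(\nabla)\rho\big)(X)+R_1,
\]
where $R_1$ is $C^{1+\alpha}$ in $t$. Here and below, the coefficients of $Q_\varpi(\nabla)$ are frozen.

Define
\[
W_h(x,\varpi)=Q_\varpi(\nabla)\rho(x+hv)-2Q_\varpi(\nabla)\rho(x)+Q_\varpi(\nabla)\rho(x-hv).
\]The derivatives of $\rho$ of order $\ell$ belong to $C^\alpha$. For bounded parameters this gives $W_h=O(h^\alpha)$ and
\begin{equation}\label{eq:W}
|W_h(x,\varpi)-W_h(x',\varpi')|\lesssim|x-x'|^\alpha+h^\alpha|\varpi-\varpi'|^\alpha.
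\end{equation}
Moreover, $\varpi$ is $C^2$ in $t$, and $X(Z\pm h\theta,\theta)=X\pm hv+O(h^2)$. Hence
\begin{equation}\label{eq:DY}
Y(Z+h\theta,\theta)-2Y(Z,\theta)+Y(Z-h\theta,\theta)=W_h(X,\varpi)+O(h^{2\alpha}).
\end{equation}
The left-hand side is the same for the two media.

\emph{Step 2: $X_1$ and $X_2$ have the same level sets.} Since $J_1\ne0$, we can write $X_2=\Psi(X_1,\theta)$. We claim that $\Psi$ is independent of $\theta$.

Fix $\theta$ and a smooth curve $\theta(r)$ on the sphere with $\theta(0)=\theta$. For each $Z$, define $Z_h$ by $X_1(Z_h,\theta(h))=X_1(Z,\theta)$. Between these two points, $X_1$ is unchanged and $\varpi_1$ changes by $O(h)$. By \eqref{eq:W} for the first medium, the left-hand side of \eqref{eq:DY} changes by $O(h^{2\alpha})$.

For the second medium, use $y=X_2(Z,\theta)$ as a coordinate. Then
\[
X_2(Z_h,\theta(h))=y+hw(y)+O(h^2),
\]
where $w\in C^6$ is the derivative of $\Psi$ along the curve. From now on $W_h$ and $\varpi=\varpi(y)$ refer to the second medium. By \eqref{eq:W} and \eqref{eq:DY},
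\[
W_h(y+hw(y),\varpi(y))-W_h(y,\varpi(y))=O(h^{2\alpha})
\]
uniformly for $y$ in an open set $\mathcal O$ on which $\mu_2>0$. Replace $y$ by $y-hz$ and use \eqref{eq:W} again. For $y$ in a compact subset of $\mathcal O$,
\[
W_h(y-hz+hw(y),\varpi(y))-W_h(y-hz,\varpi(y))=O(h^{2\alpha}\langle z\rangle).
\]
This holds for all $z\in\R^d$, since for $h|z|\gtrsim1$ it follows from $W_h=O(h^\alpha)$.

Integrate in $z$ against the inverse Fourier transform of $\beta\in C_0^\infty(\R^d\setminus0)$. The result is
\[
\mathfrak a(y,hD)\beta(hD)\rho_2=O(h^{\ell+2\alpha})=o(h^s)
\]
locally uniformly in $\mathcal O$, where
\[
\mathfrak a(y,\eta)=\big(e^{\ii w(y)\cdot\eta}-1\big)\big(2\cos(v(y)\cdot\eta)-2\big)Q_{\varpi(y)}(\ii\eta).
\]
Lemma \ref{lm:typ}(i) now gives
\[
\iint\phi\,\mathfrak a\,|\beta|^2\mu_2|\eta|^{-m}dyd\eta=0
\]
for all $\phi\in C_0^\infty(\mathcal O)$ and all $\beta$. Thus $\mathfrak a=0$. Its three factors are real analytic in $\eta$, and the last two are not identically zero. Hence $w=0$, which proves the claim.

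\emph{Step 3: the isometry.} We have $X_2=\Psi(X_1)$. By \eqref{eq:canon}, $\Xi_1=d\Psi^\top\Xi_2$, and therefore
\[
c_1(x)|d\Psi(x)^\top\Xi_2|=|\zeta|=c_2(\Psi(x))|\Xi_2|.
\]
For fixed $x$, the covector $\Xi_2$ ranges over an open set, because $(X_2,\Xi_2)$ is a local diffeomorphism. Thus $\Psi^*g_2=g_1$, which means that $\mathsf g_1=\mathsf g_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:main}(ii)]
Let $\mathcal N$ be a small ball centered at $Z_0$, and fix $\theta=\theta_0$. On the open set $\{I_1>0\}$ we have $\mathsf g_1=\mathsf g_2$ by Lemma \ref{lm:iso}.

Let $\mathcal N_0$ be the interior of $\{I_1=0\}$ in $\mathcal N$. By Lemma \ref{lm:energy}, $\mu_j$ vanishes on the open set $X_j(\mathcal N_0)$ for $j=1,2$, and hence so does $\rho_j$. The rays are straight there, so $\mathsf g_j$ is locally a quadratic polynomial in $t$ on $\mathcal N_0$. Thus
\[
\partial_t^3(\mathsf g_1-\mathsf g_2)=0
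\]
on a dense subset of $\mathcal N$, and by continuity on all of $\mathcal N$. By Lemma \ref{lm:contact}(i), $\mathsf g_1=\mathsf g_2$ on the half-ball $Z\cdot\theta_0<t_0$. Every chord of $\mathcal N$ parallel to $\theta_0$ meets this half-ball in an interval. Hence $\mathsf g_1=\mathsf g_2$ on $\mathcal N$.

The $C^7$ map $\Psi=X_2\circ X_1^{-1}$ therefore satisfies $\Psi^*g_2=g_1$ on the connected open set $X_1(\mathcal N)$. In particular, it is conformal for the Euclidean metric. It is then real analytic: for $d=2$ it is holomorphic or antiholomorphic, and for $d=3$ it is a M\"obius transformation by Liouville's theorem. It is the identity on the image of the half-ball, and so it is the identity everywhere.

Consequently $n_1=n_2$ near $x_0$, which contradicts $x_0\in K$. Thus $K=\emptyset$, and $\rho_1=\rho_2$ because $N$ is injective.
\end{proof}

\section{The inverse problem with near-field data}\label{sec:near}

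In this section $(\cdot,\cdot)$ is the bilinear duality pairing, and $\Phi^x:=\Phi_k(\cdot-x)$.

\begin{proof}[Proof of Theorem \ref{tm:near}]
By \eqref{eq:LS} with $u^i=\Phi^x$,
\[
u^s(x;k)=k^{2p}(\mathcal M_k\Phi^x,\Phi^x),\qquad\mathcal M_k:=q(1-k^{2p}\mathcal H_kq)^{-1}.
\]
This is meromorphic in $k$ and real analytic in $|x|>R$. The data therefore determine it for all $|x|>R$ and all small $k>0$. By \eqref{eq:Hk}, $\mathcal M_k=q+O(k^2|\ln k|)$ as an operator from $H^p(B_R)$ to $H^{-p}$. We first recover
\[
\mathcal R(x):=(q,|x-\cdot|^{-2}),\qquad|x|>R.
\]

(i) The case $p=1$. If $d=3$, then $k^{-2}u^s\to\mathcal R/(16\pi^2)$ as $k\downarrow0$. If $d=2$, then \eqref{eq:low} and $\Delta(\ln r+C)^2=2r^{-2}$ give $k^{-2}\Delta_xu^s\to\mathcal R/(2\pi^2)$.

(ii) The case $p=2$, $d=3$. Put $v(x;k)=(\mathcal M_kG_k(\cdot-x),G_k(\cdot-x))$. For fixed $k>0$ and $x=r\theta$, we have $4u^s=v+O(e^{-kr})$ as $r\to\infty$. The function $e^{-\ii kr}G_k(\cdot-r\theta)$ is holomorphic in $1/r$ near $0$, with values in $H^2(B_R)$. Hence $e^{-2\ii kr}v$ is a convergent power series in $1/r$, and its coefficients are determined by the asymptotics of $u^s$. By analyticity, $v$ is determined for $|x|>R$. As $k\downarrow0$, it tends to $\mathcal R/(16\pi^2)$.

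(iii) The case $p=2$, $d=2$. Write $\Phi^x=\ii/(8k^2)+\tilde\Phi^x$, expand the bilinear form, and apply $\Delta_x^3$. The constant term disappears. The two cross terms are $O(k^2|\ln k|)$, because $\Delta_x^3\Phi^x=k^4\Delta_x\Phi^x=O(k^4|\ln k|)$. For the last term we use \eqref{eq:low} and
\[
\Delta^3\big(r^4(\ln r+C)^2\big)=128\,r^{-2},
\]
which follows by differentiating $\Delta^3r^a=a^2(a-2)^2(a-4)^2r^{a-6}$ at $a=4$. We obtain $k^{-4}\Delta_x^3u^s\to2\mathcal R/\pi^2$.

It remains to show that $\mathcal R=0$ implies $q=0$. For $l\ge1$ we have $\Delta r^{-2l}=2l(2l+2-d)r^{-2l-2}$, with a nonzero coefficient. Hence $(q,|x-\cdot|^{-2l})=0$ for all $l\ge1$ and $|x|>R$. Polynomial approximation in the variable $r^{-2}$ gives $(q,f(|x-\cdot|))=0$ for every $f\in C^\infty(0,\infty)$. Take $f(r)=e^{\ii\lambda(r-|x|)}$ and let $x\to\infty$ in the direction $\theta$. Then $\hat q(\lambda\theta)=0$ for all $\lambda$ and $\theta$, so $q=0$.

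If $m>d-2p$, then $s>-p$ and $\mathcal T_m\subset W^{-p,3}$. The last assertion follows from Lemma \ref{lm:as} and \eqref{eq:typ}.
\end{proof}

\section{Conclusion}\label{sec:con}

For the biharmonic and Helmholtz wave equations, one realization of the backscattering data determines a microlocally isotropic Gaussian random medium together with its strength. For far-field data, the proof requires no Born expansion, no bound on the contrast, and no hypothesis on the rays.

Theorem \ref{tm:main} compares realizations of random media with one another. It does not assert uniqueness among all deterministic media, and it gives no stability estimate. The condition $m>d+16$ comes from the two-term geometric optics construction in Lemma \ref{lm:wkb} and is unlikely to be sharp, since rays are already well defined for $m>d+4$. The far-field problem for $m\le d+16$ is not settled here.

\begin{thebibliography}{99}

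\bibitem{B85}
G. Beylkin, Imaging of discontinuities in the inverse scattering problem by inversion of a causal generalized Radon transform, J. Math. Phys., 26 (1985), 99--108.

\bibitem{Bony}
J.-M. Bony, Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires, Ann. Sci. \'Ecole Norm. Sup., 14 (1981), 209--246.

\bibitem{CS}
P. Cannarsa and C. Sinestrari, Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control, Birkh\"auser, Boston, 2004.

\bibitem{CHL}
P. Caro, T. Helin, and M. Lassas, Inverse scattering for a random potential, Anal. Appl., 17 (2019), 513--567.

\bibitem{CT}
J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, Comm. Math. Phys., 34 (1973), 251--270.

\bibitem{LPS}
M. Lassas, L. P\"aiv\"arinta, and E. Saksman, Inverse scattering problem for a two dimensional random potential, Comm. Math. Phys., 279 (2008), 669--703.

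\bibitem{L64}
M. M. Lavrent'ev, On an inverse problem for the wave equation, Soviet Math. Dokl., 5 (1964), 970--972.

\bibitem{LLW}
J. Li, P. Li, and X. Wang, Inverse random potential scattering for elastic waves, arXiv:2102.07062.

\bibitem{LLWY}
J. Li, P. Li, X. Wang, and G. Yang, Inverse random potential scattering for the polyharmonic wave equation using far-field patterns, arXiv:2407.15681.

\bibitem{LW1d}
P. Li and X. Wang, An inverse random source problem for the one-dimensional Helmholtz equation with attenuation, arXiv:2009.13639.

\bibitem{LW}
P. Li and X. Wang, An inverse random source problem for the biharmonic wave equation, arXiv:2106.12642.

\bibitem{LWpot}
P. Li and X. Wang, Inverse scattering for the biharmonic wave equation with a random potential, arXiv:2210.05900.

\bibitem{P}
P. Petersen, Riemannian Geometry, third edition, Springer, Cham, 2016.

\bibitem{QXZ}
D. Qiu, X. Xu, and Y. Zhao, Stochastic inverse source problem in inhomogeneous media: far-field statistics, arXiv:2611.18070.

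\bibitem{RU}
Rakesh and G. Uhlmann, Uniqueness for the inverse backscattering problem for angularly controlled potentials, Inverse Problems, 30 (2014), 065005.

\bibitem{SU}
P. Stefanov and G. Uhlmann, Inverse backscattering for the acoustic equation, SIAM J. Math. Anal., 28 (1997), 1191--1204.

\bibitem{T00}
D. Tataru, Strichartz estimates for operators with nonsmooth coefficients and the nonlinear wave equation, Amer. J. Math., 122 (2000), 349--376.

\bibitem{Z}
M. Zworski, Semiclassical Analysis, American Mathematical Society, Providence, RI, 2012.

\end{thebibliography}
\end{document}
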